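\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{dfn}[prop]{Definition}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Np}{\mathcal{N}^{+}}
\newcommand{\Nm}{\mathcal{N}^{-}}
\newcommand{\Tz}{\mathcal{T}}
\newcommand{\Id}{\mathcal{I}}
\newcommand{\Rq}{\mathcal{R}}
\newcommand{\Sep}{\mathcal{S}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Zero products on the polydisc]
{Zero products of Toeplitz operators\\ on the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a bounded function on the $d$-torus separated if it is a finite sum of
products of bounded functions of one variable. Using the field of
pseudocontinuable functions, we construct an algebra in which Toeplitz
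operators with non-zero separated symbols can be cancelled. This shows that,
in every dimension, any finite product of such operators has infinite rank.
For $d\leq 3$, we reach the same conclusion for three factors with arbitrary
non-zero bounded symbols.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Motivation}

A product of non-zero multiplication operators vanishes as soon as two of the
functions have disjoint supports. After compression to the Hardy space, this
is no longer so. The \emph{zero product problem} asks whether a product of
non-zero Toeplitz operators can vanish at all. On the circle it cannot. Brown
and Halmos~\cite{BH} proved this for two factors, and Aleman and
Vukoti\'c~\cite{AV} proved it for any number of factors forty-five years later.
On the Hardy space of the polydisc, the case of two factors is due to
Ding~\cite{Ding}.

An operator built from Toeplitz operators on the $d$-torus has $d$ partial
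symbols, obtained by sending one of the frequencies to infinity. They do not
decide the problem. Indeed, if $\chi_1$ and $\chi_2$ are the characteristic
functions of disjoint closed arcs, then $T_{\chi_1}T_{\chi_2}$ is compact.
Its $d$th tensor power is a product of two Toeplitz operators whose partial
symbols are all zero. Nor can one simply regard a symbol on the torus as an
operator-valued symbol on the circle, since the zero product theorem already
fails for constant $2\times2$ matrices.

In this article, we replace the compact operators by a different ideal, defined
by a dimension count over a field of functions. The resulting quotient
retains all products of non-zero Toeplitz operators, and it allows an induction on
the number of variables. (The last section compares this with earlier work.)

\subsection{Main results}

Our first result solves the zero product problem, for any number of factors
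and any number of variables, in the class of \emph{separated} symbols
\begin{equation}\label{sep}
f(z_1,\ldots,z_d)=\sum_{i=1}^{r}a_{i1}(z_1)\cdots a_{id}(z_d),
\qquad a_{ij}\in L^\infty(\TT).
\end{equation}
These symbols form a weak* dense $*$-subalgebra of $L^\infty(\TT^d)$. It
contains the characteristic functions of all measurable rectangles, so no
regularity is assumed.

\medskip\noindent{\bf Theorem~\ref{mainsep}.}
{\em Let $d,N\geq1$, and let $f_1,\ldots,f_N$ be non-zero separated symbols
on $\TT^d$. Then $T_{f_1}\cdots T_{f_N}$ has infinite rank. The same holds for
composable matrices of separated symbols, each of which is injective on a set
of positive measure.}
\medskip

Our second result puts no restriction on the symbols.

\medskip\noindent{\bf Theorem~\ref{mainthree}.}
{\em Let $1\leq d\leq3$, and let $f,g,h\in L^\infty(\TT^d)$ be non-zero. Then
$T_fT_gT_h$ has infinite rank.}
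\medskip

We do not settle the unrestricted problem. For arbitrary bounded symbols in
several variables, we make no claim about four or more factors, nor about three
factors when $d\geq4$.

\subsection{Notation and conventions}

Tensor products of algebras and vector spaces are algebraic and taken
over~$\CC$. The torus $\TT^d$ carries its normalized Haar measure, and
functions that agree almost everywhere are identified. We write $P_i$ for
the orthogonal projection of $L^2(\TT^d)$ onto the functions with non-negative
frequencies in~$z_i$, and put
\begin{equation}
Q_i:=1-P_i,\qquad P_K:=\prod_{i\in K}P_i,\qquad P:=P_1\cdots P_d.
\end{equation}
On the circle, $Q:=1-P$. The Toeplitz operator with symbol
$f\in L^\infty(\TT^d)$ acts on $H^2(\TT^d)=PL^2(\TT^d)$ by $T_fu:=P(fu)$. For
a matrix $F=(F_{lj})$ of symbols, $T_F:=(T_{F_{lj}})$. When $d=0$, the torus is
a point and Toeplitz operators are complex numbers.

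\section{Preliminaries}

\subsection{Functions of bounded type and thin sets}

We use two classical facts about Hardy spaces on the circle
\cite[Ch.~2]{Duren}. Every function in $H^2(\TT)$ is a quotient of two
functions in $H^\infty(\TT)$, and a non-zero function in $H^1(\TT)$ is non-zero
almost everywhere. By Fubini's theorem and induction on $d$, the second fact gives
\begin{equation}\label{uniq}
u\in H^1(\TT^d)\text{ vanishes on a set of positive measure}
\quad\Longrightarrow\quad u=0.
\end{equation}
The same holds for the spaces obtained from $H^1(\TT^d)$ by replacing some
of the variables by their conjugates.

Let $L^0$ be the algebra of all measurable functions on $\TT$. Put
\begin{gather*}
\Np:=\{u/v\;|\;u,v\in H^\infty(\TT),\ v\neq0\},\qquad
\Nm:=\{\bar u\;|\;u\in\Np\},\\
\FF:=\Np\cap\Nm.
\end{gather*}
By \eqref{uniq}, these are subfields of $L^0$. In particular, an element of
$\Np$ or $\Nm$ that vanishes on a set of positive measure is zero. For
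$v\in L^2(\TT)$, we have $Pv\in\Np$ and $Qv\in\Nm$. The field $\FF$ consists of
the functions of bounded type that have a pseudocontinuation of bounded type,
familiar from the work of Douglas, Shapiro and Shields~\cite{DSS}. We view
$L^0$ as a vector space over~$\FF$.

\begin{dfn}
A subset $V\subseteq L^0$ is called \emph{thin} if its $\FF$-linear span
$\FF V$ is finite dimensional over $\FF$.
\end{dfn}

Finite unions of thin sets are thin. Since $\CC\subset\FF$, so are
finite-dimensional complex subspaces.

\begin{lemma}\label{image}
If $V\subseteq H^2(\TT)$ is thin and $a\in L^\infty(\TT)$, then $T_aV$ is thin.
\end{lemma}
\begin{proof}
Multiplication by $a$ is $\FF$-linear, so $aV$ is thin. Choose
$v_1,\ldots,v_r\in aV$ that span $\FF(aV)$. If $v=\sum_i\rho_iv_i\in aV$ with
$\rho_i\in\FF$, then
\begin{equation}
Pv-\sum_i\rho_iPv_i=\sum_i\rho_iQv_i-Qv.
\end{equation}
The left-hand side lies in $\Np$ and the right-hand side in $\Nm$, so both lie
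in~$\FF$. Hence $Pv$ is in the $\FF$-span of $1,Pv_1,\ldots,Pv_r$.
\end{proof}

\begin{lemma}\label{indep}
Let $e_1,\ldots,e_r\in L^2(\TT)$ be non-zero functions with $e_ke_l=0$ for
$k\neq l$, all vanishing on a common set of positive measure. Then
$Pe_1,\ldots,Pe_r$ are linearly independent over $\FF$. In particular,
$H^2(\TT)$ is not thin.
\end{lemma}
\begin{proof}
Suppose that $\sum_k\rho_kPe_k=0$ with $\rho_k\in\FF$. Then
$\sum_k\rho_ke_k=\sum_k\rho_kQe_k$ is an element of $\Nm$ that vanishes on a
set of positive measure. Hence it is zero, and so is each $\rho_ke_k$. As
$e_k\neq0$, we obtain $\rho_k=0$. For the last claim, take the characteristic
functions of arbitrarily many disjoint arcs in a half-circle.
\end{proof}

\subsection{Preimages of thin sets}

The kernel of a non-zero Toeplitz operator on the circle is a multiple of a
model space~\cite{Hayashi}, so its span over $\FF$ is at most one dimensional. We need
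the following extension of this last statement, which we prove directly.

\begin{lemma}\label{preimage}
Let $G$ be an $r\times m$ matrix over $L^\infty(\TT)$ such that $G(z)$ is
injective for all $z$ in a set of positive measure, and let
$V\subseteq H^2(\TT)$ be thin. Then the coordinates of all vectors
$u\in H^2(\TT)^m$ satisfying $T_Gu\in V^r$ form a thin set.
\end{lemma}
\begin{proof}
For each such $u$, the pair $(u,T_Gu)$ belongs to the $\FF$-vector space
\begin{equation}
Z:=\{(u,v)\in(\Np)^m\times(\FF V)^r\;|\;Gu-v\in(\Nm)^r\}.
\end{equation}
Thus it is enough to show that $Z$ is finite dimensional. The map
$(u,v)\mapsto v$ has finite-dimensional range, and its kernel is isomorphic to
\begin{equation}
Z_0:=\{u\in(\Np)^m\;|\;Gu\in(\Nm)^r\}.
\end{equation}
We may assume that $Z_0\neq0$. Let $u_1,\ldots,u_s\in Z_0$ be a maximal family
that is linearly independent over the larger field $\Np$, so that $s\leq m$.
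Some $s\times s$ minor of $(u_1,\ldots,u_s)$ is a non-zero element of $\Np$.
Hence $u_1(z),\ldots,u_s(z)$ are linearly independent for almost all $z$, and
their images under $G(z)$ are linearly independent on a set of positive
measure. It follows that some $s\times s$ minor of $(Gu_1,\ldots,Gu_s)$ is a
non-zero element of~$\Nm$.

Now take any $u\in Z_0$. By maximality, $u=\sum_ic_iu_i$ with $c_i\in\Np$.
Then $Gu=\sum_ic_iGu_i$ almost everywhere, and Cramer's rule applied to the
latter minor gives $c_i\in\Nm$. Therefore $c_i\in\FF$, and $u_1,\ldots,u_s$
span $Z_0$ over~$\FF$.
\end{proof}

\section{The quotient algebra $\Rq^{\otimes d}$}

Let $\Tz$ be the algebra of finite sums of finite products of the operators
$T_a$, $a\in L^\infty(\TT)$. We do not take its closure. Put
\begin{equation}
\Id:=\{X\in\Tz\;|\;XH^2(\TT)\text{ is thin}\}.
\end{equation}
This is a right ideal containing all elements of $\Tz$ of finite rank. It is
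a left ideal by Lemma~\ref{image}, and $1\notin\Id$ by Lemma~\ref{indep}.

The algebraic tensor power $\Tz^{\otimes d}$ acts faithfully on the Hilbert
space tensor power of $H^2(\TT)$, which is $H^2(\TT^d)$. We identify
$\Tz^{\otimes d}$ with its image. Denote by $\Sep_d$ the algebra of separated
symbols on $\TT^d$. For $f$ as in \eqref{sep}, we have
\begin{equation}
T_f=\sum_{i=1}^rT_{a_{i1}}\otimes\cdots\otimes T_{a_{id}}\in\Tz^{\otimes d}.
\end{equation}

\begin{dfn}
We put $\Rq:=\Tz/\Id$, and write
\begin{equation*}
\pi_d\colon\Tz^{\otimes d}\longrightarrow\Rq^{\otimes d}
\end{equation*}
for the $d$th tensor power of the quotient map. It acts on matrices entrywise.
\end{dfn}

Note that $\Rq^{\otimes d}\neq0$ because $\Rq\neq0$.

\begin{lemma}\label{finrank}
If $d\geq1$ and $X\in\Tz^{\otimes d}$ has finite rank, then $\pi_d(X)=0$.
\end{lemma}
\begin{proof}
Write $X=\sum_jX_j\otimes Y_j$, where $X_j\in\Tz$ and the operators
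$Y_j\in\Tz^{\otimes(d-1)}$ are linearly independent. For
$\xi\in H^2(\TT^{d-1})$, let $V_\xi u:=u\otimes\xi$. Every operator
\begin{equation}\label{slice}
V_\eta^*XV_\xi=\sum_j\langle Y_j\xi,\eta\rangle X_j
\end{equation}
has finite rank. Since the $Y_j$ are linearly independent, the vectors
$(\langle Y_j\xi,\eta\rangle)_j$ span the whole coordinate space. Thus each
$X_j$ is a linear combination of operators~\eqref{slice}, so it belongs
to~$\Id$.
\end{proof}

\section{Separated symbols can be cancelled}

We now show that $\pi_d(T_f)$ can be cancelled on the left whenever
$0\neq f\in\Sep_d$. An element of $\Rq^{\otimes d}$ involves only a
finite-dimensional subspace of $\Rq^{\otimes(d-1)}$. On this subspace, the last
$d-1$ variables of $f$ act by a finite matrix depending on~$z_1$, and the
induction hypothesis lets us apply Lemma~\ref{preimage} to this matrix.

\begin{prop}\label{cancel}
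Let $d\geq0$, and let $F$ be an $n\times k$ matrix over $\Sep_d$ that is
injective on a set of positive measure. Then the map
\begin{equation*}
(\Rq^{\otimes d})^k\ni x\longmapsto\pi_d(T_F)\,x\in(\Rq^{\otimes d})^n
\end{equation*}
is injective.
\end{prop}
\begin{proof}
For $d=0$, the conclusion is the hypothesis. Let $d\geq1$, and assume the
claim for $d-1$. Write
\begin{equation}
F(z,w)=\sum_ia_i(z)F_i(w),\qquad z\in\TT,\quad w\in\TT^{d-1},
\end{equation}
where the sum is finite, the $a_i$ are bounded Borel functions, and the $F_i$
are matrices over $\Sep_{d-1}$. Let
\begin{equation}
L_i\colon(\Rq^{\otimes(d-1)})^k\longrightarrow(\Rq^{\otimes(d-1)})^n
\end{equation}
be the left multiplication by $\pi_{d-1}(T_{F_i})$. By Fubini's theorem, there
is a set $E\subseteq\TT$ of positive measure such that, for every $z\in E$, the
matrix $F(z,\cdot)=\sum_ia_i(z)F_i$ is injective on a set of positive measure
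in $\TT^{d-1}$. The induction hypothesis says that
\begin{equation}\label{pointwise}
\sum_ia_i(z)L_i\quad\text{is injective for every }z\in E.
\end{equation}

Suppose that $\pi_d(T_F)x=0$ for some $x\neq0$. Write
\begin{equation}
x=\sum_{j=1}^m\pi_1(X_j)\otimes y_j,
\end{equation}
where $X_j\in\Tz$ and $y_1,\ldots,y_m\in(\Rq^{\otimes(d-1)})^k$ are linearly
independent over~$\CC$. Choose a basis $y'_1,\ldots,y'_r$ of the complex span
of all the vectors $L_iy_j$, and define numbers $c_{ilj}$ and functions
$G_{lj}\in L^\infty(\TT)$ by
\begin{equation}
L_iy_j=\sum_{l=1}^rc_{ilj}\,y'_l,\qquad G_{lj}:=\sum_ic_{ilj}\,a_i.
\end{equation}
Then $G(z)=(G_{lj}(z))$ is the matrix of the restriction of $\sum_ia_i(z)L_i$
to the span of the~$y_j$. By \eqref{pointwise}, it is injective for $z\in E$.
Next, we compute:
\begin{align}
0=\pi_d(T_F)\,x&=\sum_{i,j}\pi_1(T_{a_i}X_j)\otimes L_iy_j\nonumber\\
&=\sum_{l=1}^r\pi_1\Big(\sum_{j=1}^mT_{G_{lj}}X_j\Big)\otimes y'_l.
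\end{align}
As the $y'_l$ are linearly independent, each of the $r$ operators
$\sum_jT_{G_{lj}}X_j$ belongs to~$\Id$. Hence the union $V$ of their ranges is
thin. For every $p\in H^2(\TT)$, the vector $u=(X_1p,\ldots,X_mp)$ satisfies
$T_Gu\in V^r$. By Lemma~\ref{preimage}, every $X_j$ has thin range. This means
that $x=0$, which is a contradiction.
\end{proof}

Lemma~\ref{finrank} and Proposition~\ref{cancel} together give our first main
result.

\begin{thm}\label{mainsep}
Let $d,N\geq1$, and let $f_1,\ldots,f_N$ be non-zero separated symbols
on $\TT^d$. Then $T_{f_1}\cdots T_{f_N}$ has infinite rank. The same holds for
composable matrices of separated symbols, each of which is injective on a set
of positive measure.
\end{thm}
\begin{proof}
A non-zero symbol is a $1\times1$ matrix that is injective on a set of positive
measure, so it suffices to treat matrices $F_1,\ldots,F_N$. Put
$X:=T_{F_1}\cdots T_{F_N}$. By Proposition~\ref{cancel}, the left
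multiplication by $\pi_d(X)$ is a composite of injective maps, and its domain
is non-zero. Therefore some entry of $X$ is not annihilated by~$\pi_d$. By
Lemma~\ref{finrank}, this entry has infinite rank, and then so does~$X$.
\end{proof}

\section{Three factors with arbitrary symbols}

Toeplitz operators with arbitrary symbols need not belong to
$\Tz^{\otimes d}$, so here we count dimensions over $\FF$ on individual circles.
For $\varphi\in L^\infty(\TT^d)$, let
$\varphi_{i,\zeta}\in L^\infty(\TT^{d-1})$ be the function obtained by putting
$z_i=\zeta$. Define
\begin{equation}
S_i(\varphi):=\{\zeta\in\TT\;|\;\varphi_{i,\zeta}\neq0\},\qquad
J(\varphi):=\{i\;|\;S_i(\varphi)\text{ has measure }1\}.
\end{equation}
We start with the standard passage to partial symbols (cf.~\cite{DH}).

\begin{lemma}\label{faces}
If $T_fT_gT_h$ is compact, then
$T_{f_{i,\zeta}}T_{g_{i,\zeta}}T_{h_{i,\zeta}}=0$ for every $i$ and almost
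every $\zeta\in\TT$.
\end{lemma}
\begin{proof}
As $n\to\infty$, the multiplication by $z_i^n$ tends weakly to $0$ on
$L^2(\TT^d)$, and $z_i^{-n}P_iz_i^n$ tends strongly to~$1$. Conjugating the
compact operator $PfPgPhP$ by $z_i^n$ and passing to the strong limit, we
obtain $P_KfP_KgP_KhP_K=0$, where $K=\{1,\ldots,d\}\setminus\{i\}$. This
operator is the direct integral over $\zeta$ of the products in the statement.
\end{proof}

\begin{lemma}\label{drop}
Let $\varphi\in L^\infty(\TT^d)$ and $u\in L^2(\TT^d)$. If $P(\varphi u)=0$,
then $P_{J(\varphi)}(\varphi u)=0$. In particular, $T_\varphi$ is injective
whenever $\varphi\neq0$ and $J(\varphi)=\emptyset$.
\end{lemma}
\begin{proof}
Suppose that $P_K(\varphi u)=0$ and $i\in K\setminus J(\varphi)$. The function
$v:=P_{K\setminus\{i\}}(\varphi u)$ vanishes for $z_i\notin S_i(\varphi)$ and
satisfies $P_iv=0$. Applying \eqref{uniq} to $\bar v$ in the variable $z_i$, we
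find that $v=0$. Thus the indices outside $J(\varphi)$ can be removed one at a
time. If $J(\varphi)=\emptyset$ and $T_\varphi u=0$, we arrive at
$\varphi u=0$, and the last claim follows from~\eqref{uniq}.
\end{proof}

Next, consider the continuous bilinear map
\begin{equation}
W\colon L^2(\TT^d)\times L^2(\TT^d)\longrightarrow L^1(\TT^d),\qquad
W(m_1,m_2):=m_1P_1m_2-m_2P_1m_1.
\end{equation}
It turns membership of a Toeplitz kernel into an identity in which the symbol no
longer appears. Such an identity can be continued analytically in the
remaining variables.

\begin{lemma}\label{wronsk}
Let $m_1,m_2\in L^2(\TT)$ vanish on a common set of positive measure.
\begin{enumerate}
\item If $Pm_1,Pm_2\in\ker T_\varphi$ for some non-zero
$\varphi\in L^\infty(\TT)$, then $W(m_1,m_2)=0$.
\item If $W(m_1,m_2)=0$ and $m_1\neq0$, then $m_2\in\FF m_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $m_1\neq0$ in both parts. By \eqref{uniq}, neither $m_1$
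nor $\bar m_1$ is in $H^2(\TT)$, so $Pm_1\neq0$ and $Qm_1\neq0$. Put
$\rho:=Pm_2/Pm_1\in\Np$.

(1) The functions $\varphi Pm_1$ and $\varphi Pm_2$ lie in $\Nm$, and the first
is non-zero. Their ratio is $\rho$, whence $\rho\in\FF$. Consequently,
$m_2-\rho m_1=Qm_2-\rho Qm_1$ lies in~$\Nm$. It vanishes on a set of positive
measure, so $m_2=\rho m_1$ and $W(m_1,m_2)=0$.

(2) Since $W(m_1,m_2)=Qm_1Pm_2-Qm_2Pm_1$, we have $\rho=Qm_2/Qm_1\in\Nm$.
Hence $\rho\in\FF$ and $m_2=\rho m_1$.
\end{proof}

From now on, we write $w:=(z_2,\ldots,z_d)$ and $P':=P_2\cdots P_d$. We denote
by $M(h)$ the closure of $hH^2(\TT^d)$ in $L^2(\TT^d)$.

\begin{lemma}\label{count}
Let $d\geq2$, and let $g,h\in L^\infty(\TT^d)$ be non-zero, with
$J(g)=\emptyset$ and $1\notin J(h)$. Then there is no subspace
$M_0\subseteq M(h)$ of finite codimension such that
\begin{equation}\label{identity}
W\big(P'(gPq_1),P'(gPq_2)\big)=0\quad\text{for all }q_1,q_2\in M_0.
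\end{equation}
\end{lemma}
\begin{proof}
Suppose that $M_0$ is such a subspace. If $v$ is orthogonal to $M(h)$, then
$P(\bar hv)=0$, and Lemma~\ref{drop} gives $P'(\bar hv)=0$. Therefore
\begin{equation}
hP'L^2(\TT^d)\subseteq M(h).
\end{equation}
Put $r:=2^{d-1}+1$, and choose disjoint sets $B_1,\ldots,B_r\subseteq S_1(h)$
of positive measure. Let
\begin{equation}
M_k:=\chi_{B_k}(z_1)\,hP'L^2(\TT^d)\subseteq M(h).
\end{equation}
The space $P'M_k$ is non-zero because $T_{h_{1,\zeta}}\neq0$ for
$\zeta\in B_k$. It is invariant under multiplication by bounded functions of
$z_1$, so it is infinite dimensional. Hence we can choose $q_k\in M_k\cap M_0$
with $e_k:=P'q_k\neq0$.

The function $e_k$ vanishes for $z_1\notin B_k$. One of its Fourier
coefficients in $z_1$ is a non-zero element of $H^2(\TT^{d-1})$, so
$e_k(\cdot,w)\neq0$ for almost every~$w$. By Lemma~\ref{indep}, the functions
$(P_1e_k)(\cdot,w)$ are linearly independent over $\FF$ for almost every~$w$.
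Their non-trivial $\FF$-linear combinations lie in $\Np$, and thus are
non-zero almost everywhere. Putting $v_k:=gP_1e_k=gPq_k$, we conclude that
\begin{equation}\label{lower}
\dim_\FF\FF\{v_1(\cdot,w),\ldots,v_r(\cdot,w)\}=2^{d-1}+1
\end{equation}
for almost every $w$ such that $g(\cdot,w)\neq0$.

On the other hand, let $R$ be any of the $2^{d-1}$ projections
$R_2\cdots R_d$ with $R_j\in\{P_j,Q_j\}$. The function $v_k$ vanishes for
$z_j\notin S_j(g)$, and projections in the other variables preserve this
property. Thus, where $z_j\notin S_j(g)$, replacing $P_j$ by $Q_j$ only changes
the sign of $Rv_k$. It follows that $Rv_k=\pm P'v_k$ on $\TT\times\Omega_0$,
where the sign depends only on $R$ and
\begin{equation}
\Omega_0:=\prod_{j=2}^d\big(\TT\setminus S_j(g)\big).
\end{equation}
This set has positive measure because $J(g)=\emptyset$. By \eqref{identity},
the function $W(Rv_k,Rv_l)$ vanishes on $\TT\times\Omega_0$. For almost every
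$z_1$, it belongs to $H^1(\TT^{d-1})$ after conjugating the variables $z_j$ with
$R_j=Q_j$. Hence it vanishes identically by~\eqref{uniq}.

For almost every $w$, all the functions $(Rv_k)(\cdot,w)$ vanish on
$\TT\setminus S_1(g)$, which has positive measure. Lemma~\ref{wronsk}(2) now
shows that, for each $R$, they span a space of dimension at most one
over~$\FF$. Since $v_k=\sum_RRv_k$, the dimension in \eqref{lower} is at most
$2^{d-1}$. This is a contradiction.
\end{proof}

It remains to derive the identity \eqref{identity} from a product of finite
rank.

\begin{thm}\label{mainthree}
Let $1\leq d\leq3$, and let $f,g,h\in L^\infty(\TT^d)$ be non-zero. Then
$T_fT_gT_h$ has infinite rank.
\end{thm}
\begin{proof}
We use induction on $d$. Thus we know that a product of three non-zero
Toeplitz operators on $\TT^{d-1}$ is non-zero. (For $d=1$, this is a statement
about numbers.) Suppose that $X:=T_fT_gT_h$ has finite rank. By
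Lemma~\ref{faces}, each set $S_i(f)\cap S_i(g)\cap S_i(h)$ has measure zero.
As none of the symbols is zero,
\begin{equation}\label{disjoint}
J(f),\ J(g),\ J(h)\quad\text{are pairwise disjoint.}
\end{equation}

Assume first that $J(f)=\emptyset$. Then $T_f$ is injective by
Lemma~\ref{drop}, so $T_1T_gT_h$ has finite rank. Applying \eqref{disjoint} to
this product, we obtain $J(g)=\emptyset$. Hence $T_1T_1T_h$ has finite rank,
which contradicts \eqref{disjoint}. Therefore $J(f)\neq\emptyset$ and, by
taking adjoints, $J(h)\neq\emptyset$. In particular, $d\geq2$. Since $d\leq3$,
one of these two sets has exactly one element. Passing to $X^*$ and renumbering
the variables if necessary, we arrange that
\begin{equation}
J(f)=\{1\},\qquad 2\in J(h).
\end{equation}
Then $1\notin J(h)$, and either $J(g)=\emptyset$, or $d=3$ and $J(g)=\{3\}$.

The operator $T_fT_gP$ maps $M(h)$ into the finite-dimensional range of $X$.
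Its kernel $M_0\subseteq M(h)$ therefore has finite codimension. Take
$q_1,q_2\in M_0$, and put $m_k:=P'(gPq_k)$. These functions vanish for
$z_1\notin S_1(g)$. We have $P(fP_1m_k)=T_fT_gPq_k=0$, so $P_1(fP_1m_k)=0$ by
Lemma~\ref{drop}. In other words,
\begin{equation}
(P_1m_k)(\cdot,w)\in\ker T_{f(\cdot,w)}\quad\text{for almost every }w.
\end{equation}
By Lemma~\ref{wronsk}(1), the function $W(m_1,m_2)$ vanishes on
$\TT\times\Omega$, where $\Omega:=\{w\;|\;f(\cdot,w)\neq0\}$ has positive
measure. For almost every $z_1$, this function belongs to $H^1(\TT^{d-1})$, so it
is zero. Thus \eqref{identity} holds. If $J(g)=\emptyset$, this contradicts
Lemma~\ref{count}.

Finally, let $d=3$ and $J(g)=\{3\}$. For $p\in H^2(\TT^3)$, let $p^{(n)}$ be
the orthogonal projection of $z_3^np$ onto $\ker X$. Then $hp^{(n)}\in M_0$.
Since $z_3^np$ tends weakly to zero and $\ker X$ has finite codimension,
$\|p^{(n)}-z_3^np\|_2\to0$. Consequently,
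\begin{equation}
z_3^{-n}P'\big(gP(hp^{(n)})\big)\longrightarrow
P_2\big(gP_1P_2(hp)\big)\quad\text{in }L^2(\TT^3).
\end{equation}
As $W(z_3^{-n}m_1,z_3^{-n}m_2)=z_3^{-2n}W(m_1,m_2)$, the identity
\eqref{identity} gives in the limit
\begin{equation}
W\Big(P_2\big(gP_1P_2(hp_1)\big),P_2\big(gP_1P_2(hp_2)\big)\Big)=0,\qquad
p_1,p_2\in H^2(\TT^3).
\end{equation}
Let $p_1$ and $p_2$ run through the countably many monomials in $z_1$ and~$z_2$.
By bilinearity and continuity, for almost every $\zeta$, the identity
\eqref{identity} holds on $\TT^2$ for the symbols $g_{3,\zeta}$ and
$h_{3,\zeta}$, with $M_0=M(h_{3,\zeta})$. Since $3\in J(g)$, both symbols are
non-zero for almost every $\zeta\in S_3(h)$. Moreover, for $i=1,2$ and almost
every $\zeta$, we have $S_i(g_{3,\zeta})\subseteq S_i(g)$ and
$S_i(h_{3,\zeta})\subseteq S_i(h)$ up to null sets. Hence
$J(g_{3,\zeta})=\emptyset$ and $1\notin J(h_{3,\zeta})$, which contradicts
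Lemma~\ref{count} for $d=2$.
\end{proof}

\section{Other zero product theorems}

We close by placing the two theorems among the known results, first for
Hardy spaces and then for other spaces of analytic functions.

\subsection{The Hardy space of the disc}

The theorem of Brown and Halmos~\cite{BH} was extended to three factors by
Axler, to five by Guo~\cite{Guo}, and to six by Gu~\cite{Gu}. Aleman and
Vukoti\'c~\cite{AV} removed the bound on the number of factors, using
vector-valued techniques that also give a vector-valued theorem. Thus the case
$d=1$ of our results is not new. It also follows at once from
Lemmas~\ref{indep} and~\ref{preimage}: the preimage of a finite-dimensional
space under a product of non-zero Toeplitz operators is thin, whereas
$H^2(\TT)$ is not. Our induction on $d$ needs more than the non-vanishing of
products. It uses cancellation against arbitrary \emph{sums} of products, and
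for this a quotient is unavoidable because $T_{\bar z}(1-T_zT_{\bar z})=0$.

\subsection{The Hardy space of the polydisc}

The closest earlier result is that of Ding~\cite{Ding}: in every dimension,
$T_fT_g$ has finite rank only if $f=0$ or $g=0$. Yu~\cite{Yu} characterized the
finite sums of such two-fold products that vanish. Theorem~\ref{mainthree} adds
a third factor on the bidisc and the tridisc. The restriction $d\leq3$ ensures
that $J(f)$ or $J(h)$ has only one element, so that Lemma~\ref{wronsk} applies.

The survey~\cite{Roz} reports that products of up to six factors have been
treated on the torus. We have not been able to confirm this for $d\geq2$. The
only six-factor theorem known to us is that of~\cite{Gu}, which concerns the
circle. In either case, Theorem~\ref{mainsep} has no bound on the number of
factors.

\subsection{Bergman and Fock spaces}

On Bergman spaces, zero product theorems of arbitrary length are known for
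symbols adapted to the rotation action. Le~\cite{Le} treats products on the
disc in which all symbols but one are radial. \v{C}u\v{c}kovi\'c, Huo and
\c{S}ahuto\u{g}lu~\cite{CHS} work on Reinhardt domains with finite sums of
quasi-homogeneous symbols. On the torus, the latter condition leaves only the
trigonometric polynomials, whereas a separated symbol may involve all
frequencies and may vanish on an open set. On the Fock space, Bauer and
Le~\cite{BL} found three non-zero Toeplitz operators whose product is zero, so
Theorem~\ref{mainthree} has no counterpart there.

\begin{thebibliography}{99}

\bibitem{AV} A.~Aleman and D.~Vukoti\'c,
\emph{Zero products of Toeplitz operators},
Duke Math. J. 148 (2009), 373--403.

\bibitem{BL} W.~Bauer and T.~Le,
\emph{Algebraic properties and the finite rank problem for Toeplitz operators
on the Segal--Bargmann space},
J. Funct. Anal. 261 (2011), 2617--2640.

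\bibitem{BH} A.~Brown and P.~R.~Halmos,
\emph{Algebraic properties of Toeplitz operators},
J. Reine Angew. Math. 213 (1964), 89--102.

\bibitem{CHS} \v{Z}.~\v{C}u\v{c}kovi\'c, Z.~Huo and S.~\c{S}ahuto\u{g}lu,
\emph{Zero products of Toeplitz operators on Reinhardt domains},
Canad. Math. Bull. 65 (2022), 170--179.

\bibitem{Ding} X.~Ding,
\emph{Products of Toeplitz operators on the polydisk},
Integral Equations Operator Theory 45 (2003), 389--403.

\bibitem{DH} R.~G.~Douglas and R.~Howe,
\emph{On the C*-algebra of Toeplitz operators on the quarter-plane},
Trans. Amer. Math. Soc. 158 (1971), 203--217.

\bibitem{DSS} R.~G.~Douglas, H.~S.~Shapiro and A.~L.~Shields,
\emph{Cyclic vectors and invariant subspaces for the backward shift operator},
Ann. Inst. Fourier (Grenoble) 20 (1970), 37--76.

\bibitem{Duren} P.~L.~Duren,
\emph{Theory of $H^p$ spaces},
Academic Press, New York, 1970.

\bibitem{Gu} C.~Gu,
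\emph{Products of several Toeplitz operators},
J. Funct. Anal. 171 (2000), 483--527.

\bibitem{Guo} K.~Guo,
\emph{A problem on products of Toeplitz operators},
Proc. Amer. Math. Soc. 124 (1996), 869--871.

\bibitem{Hayashi} E.~Hayashi,
\emph{The kernel of a Toeplitz operator},
Integral Equations Operator Theory 9 (1986), 588--591.

\bibitem{Le} T.~Le,
\emph{A refined Luecking's theorem and finite-rank products of Toeplitz
operators}, arXiv:0802.3925.

\bibitem{Roz} G.~Rozenblum,
\emph{Finite rank Toeplitz operators in Bergman spaces},
arXiv:0904.0171.

\bibitem{Yu} T.~Yu,
\emph{Sum of Toeplitz products on the Hardy space over the polydisk},
Illinois J. Math. 61 (2017), 225--241.

\end{thebibliography}

\end{document}
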